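# Conveyor Sort: Optimal Oblivious Sorting by Repeating a Single Pass

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider data-oblivious sorting algorithms that have no schedule: one fixed list of compare-exchange operations, called a ***pass***, is applied over and over. Bubble sort has the shortest possible pass, with $n-1$ operations, and it needs $n-1$ rounds. We show that, for every fixed $0<\epsilon\le 1$ and all large $n$, one can append $\epsilon n$ operations to this pass so that $O(\epsilon^{-1}\log n)$ rounds sort every input. The algorithm is deterministic, and its number of rounds is optimal for passes of this form, up to an absolute constant factor. In particular, there are periodic sorting networks with $O(n)$ comparators per period and $O(n\log n)$ comparators in all. The best previous total for a period of linear size was $O(n\log^2 n)$.

## 1 Introduction

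A ***comparator*** $(i,j)$, with $i<j$, swaps the entries $A[i]$ and $A[j]$ of an $n$-element array if they are out of order. An algorithm that applies a predetermined list of comparators is ***data-oblivious***, a property valued in hardware and in secure computation. If the list sorts every input, it is a ***sorting network***.

Goodrich [6] compared two oblivious algorithms that sweep the array in round-robin fashion. Spin-the-bottle sort draws its comparisons in the same way in every round and takes $\Theta(n^2\log n)$ time. Annealing sort shortens its comparisons according to a three-phase schedule and takes $O(n\log n)$ time. Goodrich asked whether the schedule could be simplified. Behind that question lies a more basic one: does an optimal oblivious sorting algorithm need a schedule at all?

We show that it does not. Call a fixed list of comparators a ***pass***, and call one application of it a ***round***. A network obtained by repeating a pass is ***periodic***. Its pass has to do useful work on disorder at every distance, without knowing which round it is in. We construct a pass, barely longer than that of Bubble sort, that does so at the optimal rate.

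### 1.1 Previous Related Work

**Sorting with a Schedule.** Ajtai, Komlós, and Szemerédi (AKS) [1] proved that there is a constant $c_0\ge1$ such that, for every $m$, some sorting network on $m$ inputs has at most $c_0m\log m$ comparators. (Logarithms are base 2.) We use this theorem as a black box. Zig-zag sort [7] would serve equally well. Like Annealing sort, these networks work from long distances down to short ones.

**Periodic Networks.** The balanced network of Dowd *et al.* [4] has a pass of size $\Theta(n\log n)$ and uses $\log n$ rounds. Kik, Kutyłowski, and Stachowiak [10] gave passes of constant depth, and hence linear size, that use $n^\delta$ rounds for any fixed $\delta>0$. The closest result to ours is the periodification scheme of Kutyłowski, Loryś, Oesterdiekhoff, and Wanka [12]. Applied to the AKS network, it gives a pass of depth 5 that sorts in $O(\log^2n)$ rounds. To our knowledge, no smaller number of rounds was known for a pass of linear size, whatever its depth.

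**Sorting via Independent Random Comparisons.** Comparing uniformly random pairs sorts in $\Theta(n^2\log n)$ expected steps [2]. Olesker-Taylor [13] obtained $O(n\log^2n)$ steps by weighting pairs inversely to their distance. Bierwirth, Doerr, and Lengler [3] showed that this is optimal among fixed distributions that depend only on distance.

### 1.2 Our Results

Our algorithm, ***Conveyor sort***, repeats a pass consisting of one sweep of Bubble sort followed by at most $\epsilon n$ further comparators. It sorts every input in $O(\epsilon^{-1}\log n)$ rounds (Theorem 3.8). Every pass of this form needs $(1-o(1))\epsilon^{-1}\log n$ rounds, and no pass of the same size can beat our bound by more than a factor of $O(\log(2/\epsilon))$ (Theorem 2.2). By grouping rounds, the optimal number of rounds is therefore $\Theta((n\log n)/S)$ for every pass size $S$ between $(1+\epsilon)n$ and $n\log n$.

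These bounds count compare-exchange operations, as in [6]. Our pass is sequential, so we improve the total size of the networks in [12] but not their parallel time.

The difficulty is that a pass of linear size can afford to sort a sample of only $O(n/\log n)$ keys. Sorting a biased sample sends its keys to the wrong places. If the samples have a small constant bias, then $\Theta(\log n)$ rounds can only be expected to reduce the disorder by a constant factor, which leads to $\log^2n$ rounds in all. We therefore need samples that are almost exactly unbiased.

We obtain them by using the Bubble-sort sweep as a conveyor belt, which carries the keys past a few sparse sets of positions that are sorted in every round. These sets are laid out along a derandomized trajectory of a Markov chain that forgets its starting state *exactly* after $O(\epsilon^{-1}\log n)$ steps.

The derandomization is a rotor walk (see Holroyd and Propp [8]). The remaining errors are removed by shaker passes, as used by Incerpi and Sedgewick [9]. We compress these with the buffer technique of oblivious priority queues (see Toft [14]).

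## 2 Bubble Passes and Shaker Passes

By the zero-one principle [11], it suffices to sort arrays $x\in\{0,1\}^n$. Let $x$ have $k$ zeroes, where $0<k<n$, and let $x^*$ be its sorted version. A ***stray*** is a one in a position at most $k$ or a zero in a position greater than $k$. Let $M$ be the number of stray ones, which equals the number of stray zeroes.

Let $\Phi$ be the number of inversions of $x$. It equals the sum of the positions of the ones in $x^*$ minus the same sum for $x$. A comparator never increases $M$ or $\Phi$. Applying the same comparator to two arrays never increases their Hamming distance.

A ***bubble pass*** is the list $(n-1,n),(n-2,n-1),\ldots,(1,2)$. A ***shaker pass*** is a bubble pass followed by the same comparators in the opposite order. We also apply shaker passes to a set of positions, meaning to the subarray that those positions form.

**Lemma 2.1 (Conveyor Lemma):** *Let $x$ be an array of zeroes and ones.*

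*(a) If $x$ contains a zero, a bubble pass produces the array $y$ with $y_1=0$ and $y_{i+1}=x_i$ for $i<n$, except that $y_{i+1}=1$ if $i$ is the position of the last zero.*

*(b) If $x$ is unsorted, a shaker pass swaps its first one with its last zero and changes nothing else.*

*(c) If deleting $u$ entries leaves $x$ sorted, then $u$ shaker passes sort $x$.*

**Proof:** A bubble pass carries the last zero to the front, which gives (a). For (b), write $x=0^a\,1\,w\,0\,1^b$. The bubble pass gives $0^{a+1}\,1\,w\,1^b$, and the return sweep gives $0^{a+1}\,w\,1^{b+1}$. For (c), successive shaker passes swap strictly nested pairs. These pairs are disjoint inversions of $x$, and each contains one of the $u$ deleted entries. ∎

### 2.1 A Lower Bound on the Number of Rounds

**Theorem 2.2:** *Fix $0<\epsilon\le1$, let $n$ be large, and suppose a pass sorts every input in $T$ rounds.*

*(a) If the pass is a bubble pass followed by at most $\epsilon n$ comparators, then $T\ge(1-o(1))\,\epsilon^{-1}\log n$.*

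*(b) If it is any list of at most $(1+\epsilon)n$ comparators, then $T=\Omega\big(\log n/(\epsilon\log(2/\epsilon))\big)$.*

**Proof:** For (a), consider the $v^n$ inputs with entries in $\{1,\ldots,v\}$, where $v=\lfloor n/\log^2n\rfloor$. At most $(n+1)^v$ of them are sorted. A bubble pass outputs $y_{i+1}=\max\{x_i,\min_{j>i}x_j\}$. So $x$ is determined by $y$ together with the values and positions of those entries of $x$ that are smaller than all later ones. Such entries have distinct values, so $y$ has at most $(n+1)^v$ preimages. Under a single comparator, an array has at most two preimages. Hence

$$v^n\le(n+1)^v\left(2^{\epsilon n}(n+1)^v\right)^T,$$

and (a) follows because $v\log(n+1)=o(n)$.

For (b), the pass must contain every comparator $(i,i+1)$, since no other comparator changes the permutation whose only inversion is $(i,i+1)$. Cut the array into blocks of $s=\lceil1/\epsilon\rceil$ consecutive positions, the last possibly shorter. At most $2\epsilon n+1$ comparators of the pass join different blocks. Given the set of keys in each block after such a comparator, there are at most $s^2+1$ possibilities for these sets before it. Given the sets, there are at most $s^n$ arrangements. Thus $n!\le s^n(s^2+1)^{(2\epsilon n+1)T}$, which gives (b). ∎

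### 2.2 An Upper Bound on the Cost of Shaker Passes

Shaker passes repair a nearly sorted array, yet they barely disturb an array that is far from sorted. We will need many of them in each round, and the next lemma makes them affordable.

**Lemma 2.3 (Compression Lemma):** *For all $m\ge1$ and $h\ge2$, some list of $O(m\log^2h)$ comparators has the same effect as $h$ shaker passes on every zero-one array of length $m$.*

**Proof:** See Appendix A. ∎

## 3 Conveyor Sort

Fix $0<\epsilon\le1$, and assume throughout that $n$ is sufficiently large. Let $N=2^J$ be the least power of two with $N\ge16c_0\epsilon^{-1}\log n$, and put

$$q=J^5,\qquad H=N^{3J},\qquad g(r)=\gcd(2r,N).$$

We give each position $i$ a ***label*** $\lambda(i)\in\{2,\ldots,N\}$. Let $\lambda(1)=N$. For $i=1,\ldots,n$, let $r_i$ be the number of positions $j\le i$ with $\lambda(j)=\lambda(i)$, and set

$$\lambda(i+1)=\max\{\lambda(i)-1,\ g(r_i)\}. \tag{1}$$

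Thus, the labels count down, except that they occasionally jump to a power of two. The ***column*** $C_a$ is the set of positions $i\le n$ with label $a$. Along a column, $r_i$ takes the values $1,2,3,\ldots$.

For a label $b$ that is a power of two, the integers $r$ with $g(r)=b$ form a single residue class. Its density is $p_b=1/b$ if $b<N$, and $p_N=2/N$. If the values $g(r_i)$ were replaced by independent draws from this distribution, (1) would define a Markov chain whose state after $N$ steps does not depend on where it started. This is the intuition behind Section 3.1.

Call a label ***special*** if it is a power of two or a multiple of $q$. Any $q$ consecutive positions include one with a special label, for if none of their labels is a power of two, then the labels are $q$ consecutive integers. Finally, let

$$Z=\{\,i\le n:\ \lambda(i)\text{ is special, or } q\mid r_i,\text{ or } i\bmod q\in\{0,1\}\,\}.$$

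The algorithm is shown in Figure 1. Note that Steps 2–4 touch only positions in $Z$.

> **repeat** $6N$ **times**
> 1. Perform a bubble pass on the whole array.
> 2. For each label $a$ that is a power of two, sort $C_a$ with the AKS network.
> 3. For each label $a$ that is a multiple of $q$, perform $2qH$ shaker passes on $C_a$.
> 4. Perform $H$ shaker passes on $Z$.

Figure 1: Conveyor sort. Steps 3 and 4 are implemented by the Compression Lemma (2.3). Every round applies the same list of comparators.

**Lemma 3.1:** *Steps 2–4 use at most $\epsilon n$ comparators per round.*

**Proof:** See Appendix B. ∎

Although all rounds are the same, we divide the analysis into three phases.

- **Phase 1.** The first $2N$ rounds reduce $M$ to at most $3NH$.
- **Phase 2.** The next $3N$ rounds reduce $M$ to at most $6q^2H$.
- **Phase 3.** The last $N$ rounds sort the array.

### 3.1 Analysis of Phase 1

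**Keeping the Columns Sorted.** By Lemma 2.1(b), Step 4 changes at most $2H$ entries per round. We keep track of them with ***marks***, which exist only in the analysis. Initially there are none, and they evolve as follows.

- Step 1 moves each mark one position to the right. A mark at position $n$ disappears.
- After Step 3, all marks on positions with special labels are erased.
- Step 4 marks each position whose entry it changes.

Every mark disappears within $q$ rounds, so there are never more than $2qH$ marks.

**Lemma 3.2 (Marking Lemma):** *In every round $t\ge N$, both after Step 3 and after Step 4, the unmarked entries of each column are in sorted order.*

**Proof:** Let $\hat a$ be the least power of two that is at least $a$. We prove the statement for $C_a$ and all $t>\hat a-a$, by induction on $\hat a-a$. It suffices to prove it after Step 3, since Step 4 marks whatever it changes. If $a=\hat a$, then Step 2 sorts the column.

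Otherwise, by (1), each position of $C_a$ is immediately preceded by a position of $C_{a+1}$. By Lemma 2.1(a), after Step 1 the entries of $C_a$, with their marks, form a subsequence of those that $C_{a+1}$ held at the end of round $t-1$. The only exception is that the last zero of the array may have become a one. This preserves sorted order, because all later entries are ones. So the unmarked entries of $C_a$ are sorted, by induction.

If $a$ is not special, Steps 2 and 3 do not touch $C_a$. If $a$ is special, Step 3 sorts all of $C_a$, by Lemma 2.1(c), so erasing its marks does no harm. ∎

**The Reference Run.** Consider a ***reference run***, which starts from the same input but omits Step 4. It creates no marks, so by the same proof its columns are completely sorted at the end of every round $t\ge N$. For its current array $x$, define

$$e_i=x_i-x_i^*,\qquad \delta_a=\sum_{i\in C_a}e_i,\qquad \Delta_b=\sum_{a>b}|\delta_a|.$$

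We always have $\sum_a\delta_a=0$. If $C_a$ is sorted, then $e_i$ equals the sign of $\delta_a$ on $|\delta_a|$ consecutive members of $C_a$ and vanishes on the others. In particular, when all columns are sorted, $\Delta_1$ is the Hamming distance from $x$ to $x^*$.

The next lemma shows that the new error in a column is bounded in terms of the errors in columns with *larger* labels only.

**Lemma 3.3 (Sampling Lemma):** *In the reference run, let $\delta$ and $\Delta$ refer to the end of a round $t\ge N$, and let $\delta'$ refer to the end of round $t+1$. Then*

$$|\delta'_a|\le|\delta_{a+1}|+2\quad\text{if $a$ is not a power of two,}$$

$$|\delta'_b|\le2\Delta_b+N+2\quad\text{if $b$ is a power of two.}$$

**Proof:** Steps 2 and 3 do not change column sums. After Step 1, the new value of $e_1$ is 0. The new value of $e_{i+1}$ is the old value of $e_i$, except for an error of at most 1 when $i=k$ or $i$ is the position of the last zero. Thus $\delta'_a$ is within 2 of

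$$\sum_{i<n:\ \lambda(i+1)=a}e_i.$$

If $a$ is not a power of two, all these indices lie in $C_{a+1}$, where $e$ has only one sign. This gives the first bound.

If $b$ is a power of two, the indices with $\lambda(i+1)=b$ are of two kinds. Some lie in $C_{b+1}$ (when $b<N$), and they contribute at most $|\delta_{b+1}|\le\Delta_b$ in absolute value. The others are exactly the indices with $\lambda(i)\le b$ and $g(r_i)=b$.

On the support of $e$ in a column $C_a$, the values $r_i$ are consecutive. So, for $a\le b$, the sum of $e_i$ over the members of $C_a$ with $g(r_i)=b$ is within 1 of $p_b\delta_a$. There are at most $N-1$ such columns, and omitting the index $i=n$ costs at most 1 more. The second kind therefore contributes a quantity within $N$ of

$$p_b\sum_{a\le b}\delta_a=-p_b\sum_{a>b}\delta_a,$$

and the right-hand side has absolute value at most $\Delta_b$. ∎

**Claim 3.4:** *After $2N$ rounds of Conveyor sort, $M\le3NH$.*

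**Proof:** We first show, for $j=0,\ldots,J$ and $b=N/2^j$, that the reference run has $\Delta_b\le N^{3j}$ at the end of every round $t\ge2N-b$. For $j=0$, this holds because $\Delta_N=0$.

Assume it for some $j<J$, and put $K=N^{3j}$. Let $b/2<a\le b$ and $t\ge2N-b/2$. Then $t-(b-a)\ge2N-b+1$. We apply the first bound of Lemma 3.3 $b-a$ times, going back one round each time, and then the second bound once. This shows that, at the end of round $t$,

$$|\delta_a|\le2(b-a)+2K+N+2\le2K+2N.$$

Hence $\Delta_{b/2}\le K+(b/2)(2K+2N)\le N^3K$, which completes the induction.

Taking $j=J$, the reference run is within Hamming distance $H$ of $x^*$ after $2N$ rounds. Steps 1–3 do not increase the distance between the reference run and the actual run, and Step 4 increases it by at most $2H$. So the actual run has $2M\le H+4NH$. ∎

### 3.2 Analysis of Phase 2

In Phase 1, we charged Step 4 for $2H$ errors per round. We now show that it also removes strays at this rate.

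**Claim 3.5:** *After $5N$ rounds of Conveyor sort, $M\le6q^2H$.*

**Proof:** Consider the moment just before Step 4 in a round $t>2N$, and suppose $M\ge6q^2H$. For each column $C_a$ that has an unmarked stray one, let $I_a$ consist of the members of $C_a$ from its first such entry up to position $k$. For other columns, let $I_a$ be empty.

The sets $I_a$ contain all unmarked stray ones, so $\sum_a|I_a|\ge M-2qH$. By Lemma 3.2, every unmarked entry in $I_a$ is a stray one. At least $|I_a|/q-1$ members of $I_a$ have $q\mid r_i$ and so belong to $Z$. After discarding the marked positions, we find that $Z$ holds at least

$$\frac{M-2qH}{q}-N-2qH\ \ge\ 4qH-2H-N\ \ge\ H$$

stray ones. In the same way, it holds at least $H$ stray zeroes.

By Lemma 2.1(b), each shaker pass of Step 4 therefore swaps a stray one with a stray zero, and $M$ drops by $H$. The claim now follows from Claim 3.4. ∎

### 3.3 Analysis of Phase 3

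Put $M_0=6q^2H$ and $D=q(M_0+1)$. From now on, $M\le M_0$. Any $D$ consecutive positions include $M_0+1$ multiples of $q$. These lie in $Z$ and cannot all hold strays. Consequently, whenever the entries in question exist,

$$\text{the first one in } Z \text{ is at a position}\le k+D,\ \text{ and the last zero in } Z \text{ is at a position}\ge k-D. \tag{2}$$

Call a round ***complete*** if the subarray $Z$ is sorted at its end.

**Lemma 3.6:** *Only $O(q^5)$ rounds of Phase 3 are incomplete.*

**Proof:** Let $\psi(i)=\max\{-2D,\min\{2D,k-i\}\}$, and let

$$\Psi=\sum_i(x_i-x^*_i)\,\psi(i).$$

Only strays contribute, so $0\le\Psi\le4M_0D$. Swapping a one at $i$ with a zero at $j>i$ decreases $\Psi$ by the length of the interval $[i,j]\cap[k-2D,k+2D]$. In particular, $\Psi$ never increases.

In an incomplete round, all $H$ shaker passes of Step 4 make a swap. By (2), each swap $(i,j)$ has $i\le k+D$ and $j\ge k-D$, so it decreases $\Psi$ by at least $\min\{j-i,D\}$. The swapped pairs are strictly nested and $D\ge H$. The total decrease is therefore at least $1+2+\cdots+H\ge H^2/2$. Thus, there are at most $8M_0D/H^2=O(q^5)$ incomplete rounds. ∎

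Let $\Phi_t$ denote the number of inversions at the end of round $t$.

**Lemma 3.7:** *If rounds $t+1,\ldots,t+q$ of Phase 3 are complete, then*

$$\Phi_{t+q}\le9D^2\qquad\text{and}\qquad\Phi_{t+q}\le\Big(1-\frac1{10q^4}\Big)\Phi_t.$$

**Proof:** For $t<s\le t+q$, let $z_s$ be the position of the last zero in $Z$ at the end of round $s$. It exists because position 1 is in $Z$ and holds a zero. Since $Z$ is sorted, the observation that gave (2) also gives $|z_s-k|\le D$. Let $z^-$ and $z^+$ be the smallest and largest of the $z_s$.

*Locating the inversions.* Let $(i,j)$ be an inversion at the end of round $t+q$. Take the least $d\ge0$ with $i-d\in Z$, so that $d<q$. Positions outside $Z$ are changed only by Step 1. Hence the entry at $i$ has been conveyed from position $i-d$, where it was at the end of round $t+q-d$. The same reasoning applies to $j$.

By Lemma 2.1(a), an entry changes in transit only if it is the last zero. It then becomes a one that never again has a zero to its right. So neither entry of our inversion changed in transit. The one came from a position greater than $z^-$ and the zero from a position at most $z^+$. Thus $z^-<i<j<z^++q$, and

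$$\Phi_{t+q}\le(z^+-z^-+q)^2. \tag{3}$$

Since $z^+-z^-\le2D$ and $q\le D$, this gives the first bound.

*Bounding the spread.* Let $G=\Phi_t-\Phi_{t+q}$. If $G=0$, a bubble pass has changed nothing and the array is sorted, so assume $G\ge1$. Fix $t<s<t+q$, and let $I$ be the set of positions greater than $\min\{z_s,z_{s+1}\}$ and at most $\max\{z_s,z_{s+1}\}$.

There are at least $|I|/q-1$ multiples $m$ of $q$ with $m,m+1\in I$. Both $m$ and $m+1$ belong to $Z$. So the entry at $m$ after round $s$ differs from the entry at $m+1$ after round $s+1$. With at most one exception, Step 1 of round $s+1$ moves the former entry to $m+1$. Hence Steps 2–4 change at least $|I|/q-2$ entries, all in the same direction.

These steps conserve the number of ones. Their net effect is therefore to turn $u$ ones into zeroes and $u$ zeroes into ones, for some $u\ge|I|/q-2$. They act within $Z$ and leave it sorted, so the first $u$ positions all precede the second $u$. This decreases $\Phi$ by at least $u^2$. It follows that $|z_{s+1}-z_s|=|I|\le q(\sqrt G+2)$.

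Summing over $s$ gives $z^+-z^-+q\le q^2(\sqrt G+2)\le3q^2\sqrt G$. By (3), $\Phi_{t+q}\le9q^4(\Phi_t-\Phi_{t+q})$, which implies the second bound. ∎

We have $\log D=O(J^2)=O(q)$. By Lemma 3.7, a run of $O(q^6)$ consecutive complete rounds therefore brings $\Phi$ below 1, which means that the array is sorted. By Lemma 3.6, such a run occurs within $O(q^{11})=O(J^{55})$ rounds. This is less than $N=2^J$ when $n$ is large.

Combining this with Lemma 3.1 and the zero-one principle gives our main result.

**Theorem 3.8:** *There is an absolute constant $C$ such that, for every $0<\epsilon\le1$ and all sufficiently large $n$, some pass consisting of a bubble pass followed by at most $\epsilon n$ comparators sorts every array of $n$ elements in at most $C\epsilon^{-1}\log n$ rounds.*

## 4 Conclusion

One fixed pass of $(1+\epsilon)n$ compare-exchange operations, repeated, sorts every input with $O(n\log n)$ operations for fixed $\epsilon$. So a schedule is not needed for optimal data-oblivious sorting, and neither is randomness. The result is asymptotic: we inherit the constant of the network used in Step 2, and our threshold for $n$ is enormous.

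The following questions remain open.

- Is there a pass of constant *depth* that sorts in $O(\log n)$ rounds? This would improve the parallel time of [12] as well.
- Can the pass be chosen so that each position takes part in only $O(1)$ comparators? In Conveyor sort, this holds for all but $o(n)$ positions.
- Is there a version with practical constants, perhaps using a randomized network such as that of [5] in Step 2?

## References

[1] M. Ajtai, J. Komlós, and E. Szemerédi. Sorting in $c\log n$ parallel steps. *Combinatorica*, 3:1–19, 1983.

[2] T. Biedl, T. Chan, E. D. Demaine, R. Fleischer, M. Golin, J. A. King, and J. I. Munro. Fun-Sort—or the chaos of unordered binary search. *Discrete Applied Mathematics*, 144, 2004.

[3] M. Bierwirth, C. Doerr, and J. Lengler. Tight bounds for distance-unbiased sorting. arXiv:2611.26135, 2026.

[4] M. Dowd, Y. Perl, L. Rudolph, and M. Saks. The periodic balanced sorting network. *J. ACM*, 36(4):738–757, 1989.

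[5] M. T. Goodrich. Randomized Shellsort: A simple data-oblivious sorting algorithm. *J. ACM*, 58(6), 2011.

[6] M. T. Goodrich. Spin-the-bottle sort and Annealing sort: Oblivious sorting via round-robin random comparisons. *Algorithmica*, 68(4), 2014. Preprint, 2010.

[7] M. T. Goodrich. Zig-zag sort: A simple deterministic data-oblivious sorting algorithm running in $O(n\log n)$ time. In *Proc. STOC*, 2014.

[8] A. E. Holroyd and J. Propp. Rotor walks and Markov chains. In *Algorithmic Probability and Combinatorics*, AMS, 2010.

[9] J. Incerpi and R. Sedgewick. Practical variations of Shellsort. *Information Processing Letters*, 26, 1987.

[10] M. Kik, M. Kutyłowski, and G. Stachowiak. Periodic constant depth sorting networks. In *Proc. STACS*, 1994.

[11] D. E. Knuth. *The Art of Computer Programming, Vol. 3: Sorting and Searching*, 2nd ed., Section 5.3.4. Addison-Wesley, 1998.

[12] M. Kutyłowski, K. Loryś, B. Oesterdiekhoff, and R. Wanka. Periodification scheme: Constructing sorting networks with constant period. *J. ACM*, 47(5):944–967, 2000.

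[13] S. Olesker-Taylor. A randomised approach to distributed sorting. arXiv:2502.05082, 2025.

[14] T. Toft. Secure data structures based on multi-party computation. In *Proc. PODC*, 2011.

## A Proving the Compression Lemma

Here we prove Lemma 2.3. If $m\le h$, then $h$ shaker passes sort the array, and we use the AKS network. So assume $m>h$.

A bubble pass moves the last zero to the front, and its reverse moves the first one to the back. Neither changes the relative order of the entries of the other value, so the two operations commute. By symmetry, it suffices to implement $h$ bubble passes. Together, these move the last $h$ zeroes (or all of them, if there are fewer) to the front.

**A Priority Queue.** Place the last $h$ entries in a queue. For $i=m-h$ down to 1, insert $x_i$, remove a largest element, and output it as $y_{i+h}$. At the end, output the contents of the queue in sorted order as $y_1,\ldots,y_h$.

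Just before $x_i$ is inserted, the queue holds the $h$ smallest of $x_{i+1},\ldots,x_m$. So $y_{i+h}=x_i$ if at least $h$ zeroes follow position $i$, and $y_{i+h}=1$ otherwise. Thus $y$ is the result of $h$ bubble passes.

**Implementing the Queue.** Keep the queue in registers $Q_1,\ldots,Q_h$, initially sorted in decreasing order. Let $w(s)$ be the largest power of two dividing $s$, with $w(0)=\infty$. In step $s\ge1$, compare the new entry with $Q_1$, output the larger, and leave the smaller in $Q_1$. Then sort the first $\min\{h,2w(s)\}$ registers in decreasing order.

We claim that after step $s$ the first $\min\{h,w(s)\}$ registers hold the largest elements of the queue, in order. In particular, $Q_1$ is a largest element, as the next step requires.

Let $w=w(s)$. The claim is clear if $2w\ge h$. Otherwise, $s-w$ is a multiple of $2w$. By induction, after step $s-w$ the elements in the first $2w$ registers were at least as large as all the others. Steps $s-w+1,\ldots,s$ touch no other registers and remove at most $w$ of those elements. So at least $w$ of them remain, and sorting the first $2w$ registers establishes the claim.

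For each power of two $w<h/2$, at most $m/w$ steps sort $2w$ registers. At most $2m/h$ steps sort all $h$ registers. With AKS networks, and including the initial and final sorts, the total cost is $O(m\log^2h)$.

**Standard Form.** The circuit just described has $m$ wires. It may use comparators that place the smaller key on the higher-numbered wire, and it ends with a fixed permutation of the wires. Each reversed comparator is an ordinary comparator followed by a transposition. We push these transpositions to the end, one at a time from the first, relabeling the later comparators as we go (see [11]). This yields the same number of ordinary comparators, followed by a single permutation.

Both the whole circuit and its list of ordinary comparators fix every sorted zero-one array. Hence so does the permutation, which must therefore be the identity. ∎

## B Proof of the Size Bound for Conveyor Sort

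Here we prove Lemma 3.1. Let $n_a=|C_a|$ and $s_a=\sum_{c\le a}n_c$. As before, let $\hat a$ be the least power of two that is at least $a$, and put $f_a=2/\hat a\le1$. We have $g(r)\ge a$ exactly when $r$ is a multiple of $1/f_a$.

Consider the transitions from $\lambda(i)$ to $\lambda(i+1)$, for $1\le i\le n$. By (1), exactly $n_a-\lfloor f_an_a\rfloor$ of them go from a label at least $a$ to a label less than $a$. Exactly $\sum_{c<a}\lfloor f_an_c\rfloor$ go the other way. The two kinds alternate, beginning with the first kind. Therefore

$$f_as_a-N\le n_a\le f_as_a+1.$$

The lower bound gives $s_{a-1}\le(1-f_a)s_a+N$. For a power of two $b$, we apply this to the $b/2$ labels with $\hat a=b$ and obtain $s_{b/2}\le s_b/e+Nb/2$. Hence $s_{N/2^j}\le e^{-j}n+N^2$. The upper bound now gives, whenever $\hat a=N/2^j$,

$$n_a\le\left(\frac2e\right)^{j}\frac{2n}{N}+N^2+1. \tag{4}$$

Recall that $N=O(\epsilon^{-1}\log n)$, and note that $2/(1-2/e)<7.6$. So, for large $n$, the columns sorted in Step 2 have at most $8n/N$ positions in all. That step therefore uses at most $8c_0(n/N)\log n\le\epsilon n/2$ comparators.

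By (4), the columns whose labels are multiples of $q$ have $O(n/q)$ positions in all. At most $n/q$ positions have $q\mid r_i$, and at most $2n/q+1$ have $i\bmod q\in\{0,1\}$. Since $q\le N$ for large $n$, we get $|Z|=O(n/q)$. By the Compression Lemma, Steps 3 and 4 use

$$O\!\left(\frac nq\log^2(2qH)\right)=O\!\left(\frac{nJ^4}{J^5}\right)=O\!\left(\frac nJ\right)$$

comparators. This is at most $\epsilon n/2$ for large $n$. ∎
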